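\documentclass[a4paper,fleqn]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,a4wide}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{abc}{\begin{enumerate}[{\rm (a)}]}{\end{enumerate}}
\newenvironment{iiv}{\begin{enumerate}[{\rm (i)}]}{\end{enumerate}}
\def\RR{\mathbb{R}}
\def\dd{\mathrm{d}}
\def\ee{\mathrm{e}}
\def\ii{\mathrm{i}}
\def\Id{\mathrm{I}}
\def\LLL{\mathscr{L}}
\def\re{\operatorname{Re}}

\begin{document}

\title[A converse to the Staffans--Weiss theorem]{A Converse to the Staffans--Weiss and Desch--Schappacher Perturbation Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

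\begin{abstract}
We prove a converse to the Staffans--Weiss perturbation theorem. If $(T(t))_{t\geq0}$ is a quasi-contractive $C_0$-semigroup on a Hilbert space, then every $C_0$-semigroup $(S(t))_{t\geq0}$ with $\int_0^1\|S(t)-T(t)\|^2\,\dd t/t<\infty$ is similar to a Staffans--Weiss perturbation of it. The integral condition is optimal, and neither the similarity nor the quasi-contractivity can be omitted. The proof characterizes the small Staffans--Weiss perturbations, up to similarity, by the completely bounded distance between two functional calculi. For analytic bi-continuous semigroups on arbitrary Banach spaces we prove a corresponding converse to the Desch--Schappacher theorem.
\end{abstract}
\maketitle

\section*{Introduction}

\noindent The classical perturbation theorems for operator semigroups give sufficient conditions for generation. The Miyadera--Voigt theorem admits perturbations defined on the domain of the generator, the Desch--Schappacher theorem admits perturbations with values in the extrapolation space, and Greiner's theorem changes boundary conditions, see \cite[Sect.~III.3]{EN} and \cite{Greiner}. The feedback theorem of Weiss \cite{Weiss} and Staffans \cite{Staffans}, in the operator theoretic form of Adler, Bombieri and Engel \cite{ABE}, unifies results of these three kinds. Budde and Farkas \cite{BF} carried the Desch--Schappacher theorem over to bi-continuous semigroups. For recent work on the hypotheses of these theorems see Barbieri and Engel \cite{BE} and Preu{\ss}ler and Schwenninger \cite{PS}.

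\medskip\noindent We ask whether this theory is complete. If a semigroup $(S(t))_{t\geq0}$ is close to $(T(t))_{t\geq0}$ for small times, must it come from one of these theorems? An answer is known in two cases. First, $\|S(t)-T(t)\|=O(t)$ holds precisely for the Desch--Schappacher perturbations with range in the extrapolated Favard class. This goes back to Robinson \cite{Robinson} and to Desch and Schappacher \cite{DS}, see \cite[Thm.~III.3.9]{EN}, and see \cite[Sects.~2.1 and 5.3]{BF} for bi-continuous and implemented semigroups. Second, for groups there is the following result of Bratteli, Herman and Robinson \cite{BHR}, which builds on work of Buchholz and Roberts \cite{BR}.

\begin{theorem*}
Let $(T(t))_{t\in\RR}$ and $(S(t))_{t\in\RR}$ be $C_0$-groups on a Banach space with generators $A$ and $G$. If $\|S(t)-T(t)\|\to0$ as $t\to0$, then $WGW^{-1}=A+P$ for a bounded operator $P$ and an invertible operator $W$.
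\end{theorem*}

\noindent The proof averages $T(-t)S(t)$, and the statement is false for semigroups. For instance, $A=\operatorname{diag}(-n^2)$ and $G=\operatorname{diag}(-n^2-n)$ on $\ell^2$ give $\|S(t)-T(t)\|=O(t^{1/2})$, but the spectrum of $G$ does not stay within a bounded distance of that of $A$. For non-invertible semigroups we know of no earlier description at any rate slower than $O(t)$. We show that on Hilbert spaces the Staffans--Weiss perturbations are the right substitute for the bounded ones.

\begin{maintheorem}
Let $A$ generate a $C_0$-semigroup $(T(t))_{t\geq0}$ on a Hilbert space $H$ which satisfies $\|T(t)\|\leq\ee^{\omega t}$ for some $\omega\in\RR$ and some equivalent Hilbert norm. Let $G$ generate a $C_0$-semigroup $(S(t))_{t\geq0}$ on $H$ with
\begin{equation}\label{eq:dini}
\int_0^1\|S(t)-T(t)\|^2\,\frac{\dd t}{t}<\infty.
\end{equation}
Then for every $\varepsilon>0$ there are an invertible operator $W$ with $\|W-\Id\|<\varepsilon$ and a Staffans--Weiss perturbation $(B,C)$ of $A$ such that
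\[
WGW^{-1}=(A_{-1}+BC)_{|H}.
\]
\end{maintheorem}

\noindent No relation between the domains of $A$ and $G$ is assumed. Condition \eqref{eq:dini} allows every H\"older rate, and even the rate $|\log t|^{-\alpha}$ for $\alpha>1/2$. The theorem fails for $\alpha=1/2$, it fails without $W$, and it fails for general bounded semigroups. It is derived from an exact statement: up to similarity, the small Staffans--Weiss perturbations of $A$ fill a neighbourhood of $A$ for the completely bounded distance of functional calculi, and their size is comparable to this distance. On general Banach spaces we prove a converse to the Desch--Schappacher theorem for analytic bi-continuous semigroups. Non-analytic semigroups on Banach spaces are not covered.

\medskip\noindent The tools come from the theory of operators similar to contractions. Holbrook \cite{Holbrook} and Badea \cite{Badea} deduced similarity to a contraction from conditions of the type $\sum_n\|V'^n-V^n\|^2<\infty$, and Step~1 of Proposition~\ref{prop:disc} starts from their way of using a factorization of powers. Our estimate involves the much smaller sum $\sum_n\|V'^n-V^n\|^2/n$. The relation $V'=V+D_{V^*}KD_V$ is Shmul'yan's pre-order, and its connection with holomorphic families of contractions is due to Khatskevich, Shmul'yan and Shul'man \cite{KSS}, see also Badea and Suciu \cite{BS}. Flattening a family of norms by a factorization is an idea from complex interpolation, see Coifman and Semmes \cite{CS}. What is new is the construction of such a holomorphic family through two given operators, and the resulting converse theorem.

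\medskip\noindent Section~\ref{sec:pre} collects definitions and the results we quote. The characterization by the completely bounded distance is Theorem~\ref{thm:abstract} in Section~\ref{sec:abstract}. In Section~\ref{sec:dini} we estimate this distance by the integral in \eqref{eq:dini}, which proves the Main Theorem. Section~\ref{sec:ex} contains the three counterexamples, and Section~\ref{sec:bi} treats bi-continuous semigroups.

\section{Preliminaries}\label{sec:pre}

\subsection{Staffans--Weiss perturbations}
All spaces are complex. Let $(A,D(A))$ generate a $C_0$-semigroup $(T(t))_{t\geq0}$ on a Hilbert space $H$, with growth bound $\omega_0(T)$. We write $H_1$ for $D(A)$ with the graph norm and $H_{-1}$ for the extrapolation space.

\begin{definition}\label{def:SW}
Let $U$ be a Hilbert space, let $Z$ be a Banach space with $H_1\hookrightarrow Z\hookrightarrow H$, and let $B\in\LLL(U,H_{-1})$ and $C\in\LLL(Z,U)$. The pair $(B,C)$ is a \emph{Staffans--Weiss perturbation} of $A$ if the following hold for some $\nu>\omega_0(T)$ and $\beta,\gamma\geq0$.
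\begin{iiv}
\item $R(\lambda,A_{-1})BU\subseteq Z$ for $\lambda\in\rho(A)$.
\item For $u\in L^2(\RR_+,U)$ the integral $\int_0^\infty\ee^{-\nu t}T_{-1}(t)Bu(t)\,\dd t$ lies in $H$ and has norm at most $\beta\|u\|_2$.
\item $\int_0^\infty\|\ee^{-\nu t}CT(t)x\|^2\,\dd t\leq\gamma^2\|x\|^2$ for $x\in D(A)$.
\item The functions $F(\lambda):=CR(\lambda,A_{-1})B$ and $(\Id-F(\lambda))^{-1}$ exist and are bounded on $\re\lambda\geq\nu$.
\end{iiv}
The \emph{$\nu$-size} of $(B,C)$ is $\max\{\beta\gamma,\sup_{\re\lambda\geq\nu}\|F(\lambda)\|\}$, with the best constants $\beta$ and $\gamma$.
\end{definition}

These conditions persist when $\nu$ is increased. They are the Hilbert space form ($p=2$) of the hypotheses of \cite[Thm.~3.1]{ABE}. That theorem states that
\[
A_{BC}:=(A_{-1}+BC)_{|H},\qquad D(A_{BC}):=\{x\in Z:\ A_{-1}x+BCx\in H\},
\]
generates a $C_0$-semigroup. We also call this semigroup a Staffans--Weiss perturbation of $(T(t))_{t\geq0}$. The equation $(\lambda-A_{BC})x=f$ is equivalent to $x=R(\lambda,A)f+R(\lambda,A_{-1})BCx$. Applying $C$ and solving for $Cx$ gives
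\begin{equation}\label{eq:res}
R(\lambda,A_{BC})=R(\lambda,A)+R(\lambda,A_{-1})B(\Id-F(\lambda))^{-1}CR(\lambda,A),\qquad\re\lambda\geq\nu.
\end{equation}

\subsection{The completely bounded distance}
For a contraction $V$ let $D_V:=(\Id-V^*V)^{1/2}$. The backward shift on $\ell^2(H):=\ell^2(\mathbb{N}_0,H)$ is denoted by $\sigma$. Polynomials $p(z)=\sum_np_nz^n$ may have square matrices of any size as coefficients. We put $p(V):=\sum_np_n\otimes V^n$ and $\|p\|_\infty:=\max_{|z|\leq1}\|p(z)\|$. Every contraction satisfies von Neumann's inequality $\|p(V)\|\leq\|p\|_\infty$.

\begin{definition}
For $V,V'\in\LLL(H)$ let $d(V',V):=\sup_{\|p\|_\infty\leq1}\|p(V')-p(V)\|\in[0,\infty]$. For $C_0$-semigroups with generators $G$ and $A$ and for $\nu>\max\{\omega_0(S),\omega_0(T)\}$ let
\[
d_\nu(S,T):=d\bigl(\Id-2R(\nu+1,G),\,\Id-2R(\nu+1,A)\bigr).
\]
\end{definition}

The function $\lambda\mapsto1-2/(\nu+1-\lambda)$ maps the half-plane $\re\lambda<\nu$ conformally onto the unit disc. Thus $d_\nu$ compares the functional calculi of $G$ and $A$ on this half-plane. We use three known results.

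\begin{theorem}\label{thm:tools}
\begin{abc}
\item If $\kappa:=\sup_{\|p\|_\infty\leq1}\|p(V')\|<\infty$, then $WV'W^{-1}$ is a contraction for some $W$ with $\|W\|\|W^{-1}\|\leq\kappa$.
\item If $d(V',V)\leq\delta$, then there are a unitary $\Omega$ on a Hilbert space $\mathcal E$ and operators $b:\mathcal E\to H$ and $c:H\to\mathcal E$ with $\|b\|\leq\delta$, $\|c\|\leq1$ and $V'^n-V^n=b\Omega^nc$ for all $n\geq0$.
\item Let $N$ be a contraction on a Hilbert space $\mathcal M$ with a closed invariant subspace $\mathcal N$, and let $Q$ be a coisometry on $\mathcal K$. Every $Y\in\LLL(\mathcal N,\mathcal K)$ with $QY=YN_{|\mathcal N}$ has an extension $\widetilde Y\in\LLL(\mathcal M,\mathcal K)$ with $Q\widetilde Y=\widetilde YN$ and $\|\widetilde Y\|=\|Y\|$.
\end{abc}
\end{theorem}

Part (a) is Paulsen's similarity theorem \cite[Thm.~9.1]{Paulsen}. Part (b) follows from the extension and factorization theorems for completely bounded maps \cite[Thms.~8.2 and 8.4]{Paulsen}, applied to the polynomials as a subspace of the continuous functions on the circle. Part (c) is the commutant lifting theorem \cite[Sect.~II.2]{NF} applied to $Y^*$, since an isometric lifting of $N^*$ is also one of $(N_{|\mathcal N})^*$.

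\begin{lemma}\label{lem:fact}
Let $(B,C)$ be as in Definition~\ref{def:SW}, let $A_{BC}$ generate $(S_0(t))_{t\geq0}$, and assume $\nu>\omega_0(S_0)$. Put $\kappa:=\sup_{\re\lambda\geq\nu}\|(\Id-F(\lambda))^{-1}\|$. Then there are a unitary group $(\Omega(t))_{t\in\RR}$ and operators $b,c$ with $\|b\|\|c\|\leq\beta\gamma\kappa$ such that
\[
\ee^{-\nu t}(S_0(t)-T(t))=b\,\Omega(t)c,\qquad t\geq0.
\]
Moreover, $d_\nu(S_0,T)\leq\beta\gamma\kappa$.
\end{lemma}

\begin{proof}
On $L^2(\RR,\dd\xi/2\pi;U)$ let $\Omega(t)$ be multiplication by $\ee^{\ii\xi t}$. With $\lambda=\nu+\ii\xi$ put
\[
(cx)(\xi):=(\Id-F(\lambda))^{-1}CR(\lambda,A)x,\qquad(b^*y)(\xi):=(R(\lambda,A_{-1})B)^*y.
\]
Plancherel's theorem gives $\|c\|\leq\kappa\gamma$ and $\|b\|\leq\beta$. By \eqref{eq:res}, the integrable function $\xi\mapsto\langle(cx)(\xi),(b^*y)(\xi)\rangle$ is the Fourier transform of the continuous function $t\mapsto\mathbf 1_{t\geq0}\ee^{-\nu t}\langle(S_0(t)-T(t))x,y\rangle$. Fourier inversion proves the formula. It implies
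\[
R(\nu+1,A_{BC})^n-R(\nu+1,A)^n=b(1-\ii\xi)^{-n}c,
\]
for $n\geq1$ by taking Laplace transforms and for $n=0$ by setting $t=0$. Since $1-2/(1-\ii\xi)$ is unimodular, the bound for $d_\nu$ follows.
\end{proof}

\subsection{Bi-continuous semigroups}\label{sub:bi}
The following is needed only in Section~\ref{sec:bi}. We use K\"uhnemund's setting \cite{Ku} in the notation of \cite[Sect.~1]{BF}. A Banach space $X$ carries a coarser locally convex topology $\tau$, which is sequentially complete on norm bounded sets and is generated by seminorms whose supremum is the norm. A family of operators is \emph{bi-equicontinuous} if it maps every norm bounded $\tau$-null sequence to $0$ in $\tau$, uniformly over the family. A single operator with this property is called \emph{bi-continuous}. Such operators form a norm closed subalgebra of $\LLL(X)$.

A \emph{bi-continuous semigroup} is exponentially bounded, has $\tau$-continuous orbits and is bi-equicontinuous on compact time intervals. If $\tau$ is the norm topology, these are the $C_0$-semigroups. Let $\mathfrak X_{t_0}$ be the space of norm bounded, strongly $\tau$-continuous and bi-equicontinuous functions $\Phi:[0,t_0]\to\LLL(X)$, with the supremum norm. The Desch--Schappacher condition on $B\in\LLL(X,X_{-1})$ is that the Volterra operator
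\[
(V_B\Phi)(t)x:=\int_0^tT_{-1}(t-r)B\Phi(r)x\,\dd r
\]
maps $\mathfrak X_{t_0}$ into itself and has norm less than $1$.

\section{An abstract converse perturbation result}\label{sec:abstract}

In this section we show that the distance $d_\nu$ detects exactly the small Staffans--Weiss perturbations, up to similarities close to the identity.

\begin{theorem}\label{thm:abstract}
Let $(A,D(A))$ and $(G,D(G))$ generate $C_0$-semigroups $(T(t))_{t\geq0}$ and $(S(t))_{t\geq0}$ on $H$, with $\|T(t)\|\leq\ee^{\omega t}$. Let $\nu>\max\{\omega,\omega_0(S)\}$ and $0<\delta\leq1/100$.
\begin{abc}
\item If $d_\nu(S,T)\leq\delta$, then $WGW^{-1}=A_{BC}$ for some $W$ with $\|W-\Id\|\leq3\delta$ and some Staffans--Weiss perturbation $(B,C)$ of $\nu$-size at most $64\delta$. Moreover, $A-\nu$ and $A_{BC}-\nu$ are dissipative for a common equivalent Hilbert norm.
\item If $WGW^{-1}=A_{BC}$ for some $W$ with $\|W-\Id\|\leq\delta$ and some Staffans--Weiss perturbation $(B,C)$ of $\nu$-size at most $\delta$, then $d_\nu(S,T)\leq10\delta$.
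\end{abc}
\end{theorem}

The main part of the proof is a statement about single operators.

\begin{proposition}\label{prop:disc}
Let $V$ be a contraction on $H$ and let $d(V',V)\leq\delta$, where $0<\delta\leq1/100$. Then there are a Hilbert norm $|\cdot|$ with $\frac{15}{16}\|x\|^2\leq|x|^2\leq\frac{15}{14}\|x\|^2$ and an operator $W$ with $\|W-\Id\|\leq3\delta$ such that $V$ and $WV'W^{-1}$ are contractions for $|\cdot|$ and
\begin{equation}\label{eq:shm}
WV'W^{-1}=V+D_{V^*}KD_V\quad\text{with}\quad|K|\leq12\delta.
\end{equation}
The adjoints and defect operators in \eqref{eq:shm} refer to $|\cdot|$.
\end{proposition}

\begin{proof}
In Steps 1 to 3 adjoints refer to the original norm. On $\mathcal K:=H\oplus\ell^2(H)$ define
\[
Q(x,u):=(Vx+D_{V^*}u_0,\ \sigma u).
\]
Then $QQ^*=\Id$ and $Q(x,0)=(Vx,0)$.

\medskip\noindent\emph{Step 1. There is $J:H\to\mathcal K$ with $QJ=JV'$ and $\|Jx-(x,0)\|\leq\sqrt2\delta\|x\|$.}
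Take $\Omega,b,c$ from Theorem~\ref{thm:tools}(b). Put $N:=V\oplus\Omega$, $c_1x:=(x,cx)$ and $b_1(x,w):=x+bw$. Then $b_1N^nc_1=V'^n$ for $n\geq0$. Let $\mathcal M$ be the closed span of the spaces $N^nc_1H$, $n\geq0$. On $\mathcal M$ we have $b_1N=V'b_1$, so $\mathcal N:=\mathcal M\cap\ker b_1$ is $N$-invariant.

The operator $Y:\mathcal M\to\mathcal K$, $Y(x,w):=(x,0)$, satisfies $QY=YN$. Its restriction to $\mathcal N$ has norm at most $\delta$, because $x=-bw$ there. By Theorem~\ref{thm:tools}(c) this restriction extends to an operator $\widetilde Y$ on $\mathcal M$ with $Q\widetilde Y=\widetilde YN$ and $\|\widetilde Y\|\leq\delta$. Put $J:=(Y-\widetilde Y)c_1$. For $\xi\in\mathcal M$ we have $\xi-c_1b_1\xi\in\mathcal N$, and $Y-\widetilde Y$ vanishes on $\mathcal N$. Hence $Y-\widetilde Y=Jb_1$ on $\mathcal M$, and
\[
QJ=(Y-\widetilde Y)Nc_1=Jb_1Nc_1=JV'.
\]
Finally, $Jx-(x,0)=-\widetilde Yc_1x$ has norm at most $\sqrt2\delta\|x\|$.

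\medskip\noindent\emph{Step 2. A holomorphic family through $V$ and an operator similar to $V'$.}
The projection $\pi(x,u):=u$ satisfies $\sigma\pi=\pi Q$. The space $JH$ is closed and $Q$-invariant, and the restriction of $\pi$ to it has norm at most $\sqrt2\delta/(1-\sqrt2\delta)\leq2\delta$. A second application of Theorem~\ref{thm:tools}(c) gives $\Pi:\mathcal K\to\ell^2(H)$ with
\[
\sigma\Pi=\Pi Q,\qquad\Pi J=\pi J,\qquad\|\Pi\|\leq2\delta.
\]
Put $z_1:=10\delta$ and write $z_1^{-1}\Pi(x,u)=\Pi_1x+\Pi_2u$, so that $\|\Pi_1\|,\|\Pi_2\|\leq1/5$. For $|z|<5$ the kernel of $\pi-zz_1^{-1}\Pi$ is $Q$-invariant, and it is the graph of
\[
L(z):=z(\Id-z\Pi_2)^{-1}\Pi_1.
\]
In the coordinate $x$, the restriction of $Q$ to this graph is
\[
V(z)x:=Vx+D_{V^*}(L(z)x)_0.
\]
Therefore $V(z)$ is holomorphic in $z$, $V(0)=V$, and $V(z)$ is a contraction for the norm $\|x\|_z^2:=\|x\|^2+\|L(z)x\|^2$. For $z=z_1$ the graph contains $JH$. So the first component $W_1$ of $J$ satisfies
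\[
V(z_1)W_1=W_1V',\qquad\|W_1-\Id\|\leq\sqrt2\delta.
\]

\medskip\noindent\emph{Step 3. Passing to a single norm.}
Let $\mathcal W$ be the Wiener algebra of functions $\sum_{n\in\mathbb Z}z^nm_n$ on the unit circle, with $m_n\in\LLL(H)$ and norm $\sum_n\|m_n\|$. Let $P_+$ be the projection onto the frequencies $n\geq0$. The function $m(z):=L(z)^*L(z)$ has norm at most $(\sum_{n\geq1}5^{-n})^2=1/16$ in $\mathcal W$. Hence the equation $g+P_+(mg)=\Id$ has a solution $g\in P_+\mathcal W$ with $\|g-\Id\|_{\mathcal W}\leq1/15$.

Since $(\Id+m)g-\Id$ has only negative frequencies, the function $g^*(\Id+m)g$ has only frequencies $n\leq0$, and its constant term is $g(0)^*$. As it is self-adjoint, it is constant and equals $g(0)=g(0)^*$. Define
\[
|x|^2:=\langle g(0)^{-1}x,x\rangle,\qquad k(z):=g(z)g(0)^{-1}.
\]
This norm obeys the stated bounds, and $\|k(z)x\|_z=|x|$ for $|z|=1$. For $|z|\leq1$ we have $\|k(z)-\Id\|\leq|z|/14$. Consequently
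\[
\Theta(z):=k(z)^{-1}V(z)k(z)
\]
is holomorphic in the unit disc, continuous on its closure, and contractive for $|\cdot|$ on the circle. By the maximum principle it is contractive for $|\cdot|$ in the whole disc. We have $\Theta(0)=V$ and $\Theta(z_1)=WV'W^{-1}$ with $W:=k(z_1)^{-1}W_1$, and
\[
\|W-\Id\|\leq\frac{(\sqrt2+5/7)\delta}{1-\delta}\leq3\delta.
\]

\medskip\noindent\emph{Step 4. The Schwarz lemma.}
Now equip $H$ with $|\cdot|$ and write $\Theta(z)=V+\sum_{n\geq1}z^n\Theta_n$. Multiplication by $\Theta$ is a contraction on the $H$-valued Hardy space. Compressing it to the functions $x+z^nx'$ gives
\[
2\re\bigl(\langle Vx,y'\rangle+\langle\Theta_nx+Vx',y\rangle\bigr)\leq|x|^2+|x'|^2+|y|^2+|y'|^2.
\]
With $y'=Vx$ and $x'=V^*y$ this becomes $2\re\langle\Theta_nx,y\rangle\leq|D_Vx|^2+|D_{V^*}y|^2$. Rescaling $x$ and $y$ yields $|\langle\Theta_nx,y\rangle|\leq|D_Vx||D_{V^*}y|$. Summing over $n$ we obtain
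\[
|\langle(\Theta(z_1)-V)x,y\rangle|\leq\frac{z_1}{1-z_1}|D_Vx||D_{V^*}y|\leq12\delta\,|D_Vx||D_{V^*}y|,
\]
and \eqref{eq:shm} follows from the Riesz representation theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
Replacing $A$ and $G$ by $A-\nu$ and $G-\nu$, we may assume $\nu=0$. Put $V:=\Id-2R(1,A)$ and $V':=\Id-2R(1,G)$. Since $V(1-A)x=-(1+A)x$, the operator $V$ is a contraction for a given Hilbert norm if and only if $A$ is dissipative for it.

\medskip\noindent(a) We apply Proposition~\ref{prop:disc} and work with the norm $|\cdot|$. For this norm both $A$ and $G_0:=WGW^{-1}$ are dissipative. What remains is a Cayley transform argument of the kind used in \cite[Ch.~12]{Staffans}. Let $U:=(H,|\cdot|)$ and
\[
B:=2^{-1/2}(1-A_{-1})D_{V^*}\in\LLL(U,H_{-1}),\qquad C_0:=2^{-1/2}D_V(1-A)\in\LLL(H_1,U).
\]
Then \eqref{eq:shm} reads
\begin{equation}\label{eq:target}
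R(1,G_0)=R(1,A)-R(1,A_{-1})BKC_0R(1,A).
\end{equation}
For $x\in D(A)$ we have
\[
|C_0x|^2=\tfrac12\bigl(|(1-A)x|^2-|(1+A)x|^2\bigr)=-2\re\langle Ax,x\rangle.
\]
Hence $\int_0^\infty|C_0T(t)x|^2\,\dd t\leq|x|^2$. The same computation for $A^*$ and $B^*$ shows, by duality, that $B$ satisfies (ii) of Definition~\ref{def:SW} with $\beta=1$ for the norm $|\cdot|$.

For $\re\lambda>0$ and $z:=(\lambda-1)/(\lambda+1)$ one has $(1-A)R(\lambda,A)=\frac2{1+\lambda}(\Id-zV)^{-1}$. Therefore
\[
F_0(\lambda):=C_0\bigl(R(\lambda,A_{-1})-R(1,A_{-1})\bigr)B=(1-\lambda)C_0R(\lambda,A)R(1,A_{-1})B=-zD_V(\Id-zV)^{-1}D_{V^*}.
\]
The characteristic function $-V^*+zD_V(\Id-zV)^{-1}D_{V^*}$ is contractive, see \cite[Sect.~VI.1]{NF}. So $|F_0(\lambda)|\leq2$ for $\re\lambda>0$, and by continuity also for $\re\lambda=0$.

Let $Z$ be the range of the map $H_1\oplus U\to H$, $(x,u)\mapsto x+R(1,A_{-1})Bu$, with the quotient norm. By the resolvent identity, (i) of Definition~\ref{def:SW} holds. We extend $C_0$ to $Z$ by a generalized limit. Let $F_\infty$ be the weak operator limit of $(F_0(n))_{n\geq2}$ along a free ultrafilter, so that $|F_\infty|\leq2$. For $v=x+R(1,A_{-1})Bu$ we have
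\[
nC_0R(n,A)v=nC_0R(n,A)x+\frac n{1-n}F_0(n)u,
\]
which tends weakly to $C_0x-F_\infty u$ along the ultrafilter. Thus $\widetilde Cv:=C_0x-F_\infty u$ is well defined. It gives an extension $\widetilde C\in\LLL(Z,U)$ of $C_0$ with $\widetilde CR(\lambda,A_{-1})B=F_0(\lambda)-F_\infty$. Put
\[
K_1:=-K(\Id+F_\infty K)^{-1},\qquad C:=K_1\widetilde C.
\]
Then $|K_1|\leq12\delta/(1-24\delta)\leq16\delta$. The function $F(\lambda)=K_1(F_0(\lambda)-F_\infty)$ is bounded by $64\delta<1$ on $\re\lambda\geq0$. In the original norm of $H$ we have $\beta\gamma\leq16\delta(16/14)^{1/2}\leq18\delta$. So $(B,C)$ is a Staffans--Weiss perturbation of size at most $64\delta$.

Finally, $F(1)=-K_1F_\infty$, and the definition of $K_1$ gives $K_1=-(\Id+K_1F_\infty)K$. Hence $(\Id-F(1))^{-1}K_1=-K$. Comparing \eqref{eq:res} with \eqref{eq:target} we find $R(1,A_{BC})=R(1,G_0)$, that is, $A_{BC}=G_0$.

\medskip\noindent(b) Let $V_0:=WV'W^{-1}$. Lemma~\ref{lem:fact} gives $d(V_0,V)\leq\delta/(1-\delta)\leq2\delta$. In particular $\|p(V_0)\|\leq2$ whenever $\|p\|_\infty\leq1$. From
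\[
p(V')-p(V_0)=W^{-1}\bigl(p(V_0)(W-\Id)-(W-\Id)p(V_0)\bigr)
\]
we get $d(V',V_0)\leq8\delta$, and so $d(V',V)\leq10\delta$.
\end{proof}

\section{Comparison of semigroups}\label{sec:dini}

Next we give a sufficient condition for $d_\nu(S,T)$ to be small which involves only the norms $\|S(t)-T(t)\|$.

\begin{theorem}\label{thm:dini}
Let $(T(t))_{t\geq0}$ and $(S(t))_{t\geq0}$ be $C_0$-semigroups on $H$ with $\|T(t)\|\leq1$ and $\|S(t)\|\leq M$ for all $t\geq0$. For $\nu>0$ put
\[
\eta_\nu^2:=2(M+1)^2\int_0^\infty\ee^{-2\nu t}\|S(t)-T(t)\|^2\,\frac{\dd t}t.
\]
If $\eta_\nu<1/4$, then $d_\nu(S,T)\leq4\eta_\nu/(1-4\eta_\nu)$.
\end{theorem}

We first show that an operator which is almost a Hankel operator is close to a Hankel operator.

\begin{lemma}\label{lem:hankel}
Let $Y\in\LLL(\ell^2(H))$, put $E_n:=\sigma^nY-Y\sigma^{*n}$, and assume $\eta^2:=\sum_{n\geq1}\|E_n\|^2/n<\infty$. Then there is $Y'\in\LLL(\ell^2(H))$ with $\|Y'\|\leq2\eta$ and $\sigma^nY'-Y'\sigma^{*n}=E_n$ for all $n\geq0$.
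\end{lemma}

\begin{proof}
In terms of matrix entries, $(E_n)_{i,j}=Y_{i+n,j}-Y_{i,j+n}$. Subtract from $Y$ its means along the antidiagonals:
\[
Y'_{i,j}:=Y_{i,j}-\frac1{i+j+1}\sum_{k+l=i+j}Y_{k,l}=\frac1{i+j+1}\Bigl(\sum_{n=1}^i(E_n)_{i-n,j}-\sum_{n=1}^j(E_n)_{i,j-n}\Bigr).
\]
Since $Y-Y'$ is a Hankel matrix, only the norm bound needs proof. Let $x,y$ be finitely supported and put $x^r:=(r^jx_j)_{j\geq0}$. Using $\frac1{i+j+1}=\int_0^1r^{i+j}\,\dd r$ we get
\[
\langle Y'x,y\rangle=\sum_{n\geq1}\int_0^1\bigl(\langle E_nx^r,\sigma^ny^r\rangle-\langle E_n\sigma^nx^r,y^r\rangle\bigr)\,\dd r.
\]
Let $g_n:=\int_0^1\|\sigma^ny^r\|\,\dd r$. By the Cauchy--Schwarz inequality,
\[
g_n^2\leq\int_0^1r^n\,\dd r\int_0^1\sum_{i\geq n}r^{2i-n}\|y_i\|^2\,\dd r\leq\frac1n\sum_{i\geq n}\frac{\|y_i\|^2}i.
\]
Hence $\sum_nng_n^2\leq\|y\|^2$, and the first terms contribute at most $\|x\|\sum_n\|E_n\|g_n\leq\eta\|x\|\|y\|$. The second terms are estimated in the same way.
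\end{proof}

\begin{proposition}\label{prop:discdini}
Let $V,V'\in\LLL(H)$ have spectral radius less than $1$, and let $V$ be a contraction. If $\eta:=(\sum_{n\geq1}\|V'^n-V^n\|^2/n)^{1/2}<1/4$, then $d(V',V)\leq4\eta/(1-4\eta)$.
\end{proposition}

\begin{proof}
The number $\kappa:=\sup_{\|p\|_\infty\leq1}\|p(V')\|$ is at most $\sum_n\|V'^n\|$, so it is finite. By Theorem~\ref{thm:tools}(a), $V_1:=WV'W^{-1}$ is a contraction for some $W$ with $\|W\|\|W^{-1}\|\leq\kappa$. The maps
\[
\Psi x:=(D_VV^ix)_{i\geq0},\qquad\Psi_1x:=(D_{V_1^*}V_1^{*i}x)_{i\geq0}
\]
are isometries from $H$ into $\ell^2(H)$ with $\sigma\Psi=\Psi V$ and $\sigma\Psi_1=\Psi_1V_1^*$. For $Y:=\Psi W^{-1}\Psi_1^*$ we obtain
\[
\sigma^nY-Y\sigma^{*n}=\Psi(V^n-V'^n)W^{-1}\Psi_1^*.
\]
Lemma~\ref{lem:hankel} provides $Y'$ with $\|Y'\|\leq2\eta\|W^{-1}\|$ and
\[
V^n-V'^n=\Psi^*(\sigma^nY'-Y'\sigma^{*n})\Psi_1W,\qquad n\geq0.
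\]
Von Neumann's inequality for $\sigma$ and $\sigma^*$ gives $d(V',V)\leq4\eta\kappa$. Since $\kappa\leq1+d(V',V)$ and $\kappa$ is finite, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dini}]
The function $e(t):=\|S(t)-T(t)\|$ is lower semicontinuous. The identity
\[
S(t)-T(t)=S(t-s)(S(s)-T(s))+(S(t-s)-T(t-s))T(s)
\]
gives $e(t)\leq Me(s)+e(t-s)$. Averaging over $s\in(0,t)$ we find $e(t)^2\leq(M+1)^2t^{-1}\int_0^te(s)^2\,\dd s$.

For $h\in(0,1)$ let $T_h:=\ee^{-\nu h}T(h)$ and $S_h:=\ee^{-\nu h}S(h)$. Since $\sum_{n\geq a}n^{-2}\leq2/a$ for all $a>0$,
\[
\sum_{n\geq1}\frac{\|S_h^n-T_h^n\|^2}n\leq(M+1)^2\int_0^\infty\ee^{-2\nu s}e(s)^2\sum_{n\geq s/h}\frac1{n^2h}\,\dd s\leq\eta_\nu^2.
\]
By Proposition~\ref{prop:discdini}, $d(S_h,T_h)\leq4\eta_\nu/(1-4\eta_\nu)$ for every $h$.

The function $\varphi_h(z):=(z-1+h)/(z-1-h)$ is holomorphic near the closed unit disc and maps this disc into itself. Approximating $p\circ\varphi_h$ by its Taylor polynomials we see that $d(\varphi_h(S_h),\varphi_h(T_h))\leq d(S_h,T_h)$. As $h\to0$, the uniformly bounded operators
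\[
\varphi_h(S_h)=\Id-2\sum_{n\geq0}h(1+h)^{-n-1}S_h^n
\]
converge strongly to $\Id-2R(\nu+1,G)$, where $G$ is the generator of $(S(t))_{t\geq0}$. The same holds for $T_h$. The bound therefore passes to $d_\nu(S,T)$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Passing to the equivalent norm and multiplying both semigroups by the same exponential factor, we may assume $\|T(t)\|\leq1$ and $\|S(t)\|\leq M$. By \eqref{eq:dini} and dominated convergence, $\eta_\nu\to0$ as $\nu\to\infty$. Theorem~\ref{thm:dini} gives $d_\nu(S,T)\to0$, and Theorem~\ref{thm:abstract}(a) applies with arbitrarily small $\delta$.
\end{proof}

\begin{remark}
\begin{iiv}
\item By the last assertion of Theorem~\ref{thm:abstract}(a), $(S(t))_{t\geq0}$ is again quasi-contractive for an equivalent Hilbert norm. So this property is stable under \eqref{eq:dini}.
\item The origin of $(S(t))_{t\geq0}$ plays no role. For example, let it be a Desch--Schappacher perturbation whose Volterra operator on $[0,t]$ has norm $O(t^\alpha)$ for some $\alpha>0$. Then \eqref{eq:dini} follows from the variation of parameters formula. After a similarity, such a perturbation is therefore described by an $L^2$-well-posed feedback loop.
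\end{iiv}
\end{remark}

\section{Perturbations of translation and diagonal semigroups}\label{sec:ex}

We now show that the Main Theorem cannot be improved in any of three directions.

\subsection{The similarity is needed}
If $x\in D(A_{BC})$, then (ii) of Definition~\ref{def:SW} gives
\begin{equation}\label{eq:half}
T(t)x-x=\int_0^tT(s)A_{BC}x\,\dd s-\int_0^tT_{-1}(s)BCx\,\dd s=O(t^{1/2}),\qquad t\to0.
\end{equation}
Let $(T(t))$ be the left translation group on $L^2(\RR)$. The function $m(s):=10+\sum_{n\geq0}2^{-n/4}\cos(2^ns)$ is bounded, bounded below by a positive constant, and H\"older continuous of order $1/4$. Hence $S(t):=mT(t)m^{-1}$ satisfies $\|S(t)-T(t)\|=O(t^{1/4})$. The domain of its generator contains a function $x$ which equals $m$ on $[0,3\pi]$. For $t=2^{-n}\pi$, Parseval's identity on $[0,2\pi]$ gives $\|T(t)x-x\|\geq2^{-n/4}$. This is incompatible with \eqref{eq:half}, so $(S(t))$ itself is not a Staffans--Weiss perturbation of $(T(t))$.

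\subsection{The integral condition is optimal}
The next example is a continuous time version of the Foguel--Hankel operators studied in \cite{DP}. It applies, for instance, to $\phi(t)=(\log(\ee/t))^{-1/2}$.

\begin{proposition}\label{prop:sharp}
Let $\phi:(0,1]\to(0,\infty)$ be nondecreasing with $\phi(0+)=0$. Assume that $\phi(t)/\sqrt t$ is nonincreasing and that $\int_0^1\phi(t)^2\,\dd t/t=\infty$. Then there are a contraction semigroup $(T(t))_{t\geq0}$ and a $C_0$-semigroup $(S(t))_{t\geq0}$ on a Hilbert space such that $\|S(t)-T(t)\|\leq\phi(t)$ for $t\in(0,1]$, but $(S(t))_{t\geq0}$ is not similar to any Staffans--Weiss perturbation of $(T(t))_{t\geq0}$.
\end{proposition}

\begin{proof}
Let $\sigma(t)$ be the left translation on $L^2(\RR_+)$. Define $(\Gamma_uf)(r):=\mathbf 1_{(0,u)}(r)f(u-r)$ for $u>0$, and $\Gamma_u:=0$ for $u\leq0$. Then $\|\Gamma_u\|\leq1$ and $\sigma(t)\Gamma_u=\Gamma_{u-t}=\Gamma_u\sigma(t)^*$. Put $a_n:=\phi(4^{-n})/2$ for $n\geq1$, so that $\sum_na_n^2=\infty$. Let $\Delta(0):=0$ and
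\[
\Delta(t):=t\sum_{n\geq1}a_n4^n\Gamma_{4^{-n}-t},\qquad T(t):=\begin{pmatrix}\sigma(t)&0\\0&\sigma(t)^*\end{pmatrix},\qquad S(t):=\begin{pmatrix}\sigma(t)&\Delta(t)\\0&\sigma(t)^*\end{pmatrix}.
\]
The sum is finite for $t>0$. Since $\Delta(s+t)=\sigma(s)\Delta(t)+\Delta(s)\sigma(t)^*$, the operators $S(t)$ form a semigroup. For $t\in(0,1]$ the monotonicity of $\phi(t)/\sqrt t$ gives
\[
\|\Delta(t)\|\leq t\sum_{4^{-n}>t}a_n4^n\leq\frac{\phi(t)}2\sum_{4^{-n}>t}(4^nt)^{1/2}\leq\phi(t).
\]
In particular the semigroup is strongly continuous.

Suppose that it is similar to a Staffans--Weiss perturbation of $(T(t))_{t\geq0}$. By Lemma~\ref{lem:fact} and von Neumann's inequality there are $\nu,M\geq0$ with
\begin{equation}\label{eq:pb}
\|p(\ee^{-\nu h}S(h))\|\leq M\|p\|_\infty\quad\text{for all $h>0$ and all polynomials $p$.}
\end{equation}
Let $N\geq2$, $h:=4^{-N}$ and $f:=h^{-1/2}\mathbf 1_{(0,h)}$. For integers $j$, the number $\langle\Gamma_{jh}f,f\rangle$ equals $1$ if $j=1$ and $0$ otherwise. Hence $\langle\Delta(jh)f,f\rangle$ vanishes unless $j=m_n:=4^{N-n}-1$ for some $1\leq n<N$, and in that case it equals $(1-4^{n-N})a_n\geq\frac34a_n$.

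Put $b_n:=a_n(\sum_{k<N}a_k^2)^{-1/2}$. Each $m_n$ is more than twice the next one. By the dual form of Paley's inequality \cite{Fournier} there is therefore a scalar polynomial $p$ with $p_{m_n}=b_n$ for $1\leq n<N$ and $\|p\|_\infty\leq\sqrt{\ee}$. (Start from $(p,q)=(0,1)$ and, for the $m_n$ in increasing order, replace $(p,q)$ by $(p+b_nz^{m_n}q,\ q-b_nz^{-m_n}p)$. Each step multiplies $|p|^2+|q|^2$ on the circle by $1+b_n^2$.) Since $m_nh\leq1$,
\[
\bigl\langle p(\ee^{-\nu h}S(h))(0,f),(f,0)\bigr\rangle\geq\frac34\ee^{-\nu}\Bigl(\sum_{n<N}a_n^2\Bigr)^{1/2}.
\]
For large $N$ this contradicts \eqref{eq:pb}.
\end{proof}

\subsection{Quasi-contractivity is needed}
Here we use multipliers of a conditional basis, following a method of Baillon and Cl\'ement \cite{BC}.

\begin{proposition}
There are bounded $C_0$-semigroups $(T(t))_{t\geq0}$ and $(S(t))_{t\geq0}$ on a Hilbert space which satisfy \eqref{eq:dini}, such that $(S(t))_{t\geq0}$ is not similar to any Staffans--Weiss perturbation of $(T(t))_{t\geq0}$.
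\end{proposition}

\begin{proof}
The weight $|\tan(\theta/2)|^{3/4}$ on $(-\pi,\pi)$ belongs to the Muckenhoupt class $A_2$. By \cite{HMW} the functions $e_n(\theta):=\ee^{\ii n\theta}$, $n\geq2$, form a Schauder basis of their closed span $H_0$ in the weighted $L^2$-space. The coordinate projections $P_n$ are uniformly bounded. Put $a_n:=2^{-2k/3}$ for $2^k<n\leq2^{k+1}$, so that $\sum_na_n^2<\infty$.

The Dirichlet kernel $x_k:=\sum_{2^k<n\leq2^{k+1}}e_n$ satisfies $|x_k(\theta)|\leq\min\{2^k,\pi/|\theta|\}$, and $|x_k(\theta)|\geq2^{k-1}$ for $|\theta|\leq2^{-k}$. Hence $\|x_k\|^2\lesssim2^{k/4}$ and $\|x_k(\cdot+\pi)\|^2\gtrsim2^{7k/4}$. Since $3/4>2/3$, it follows that
\begin{equation}\label{eq:unb}
\sum\nolimits_n(-1)^na_nP_n\quad\text{is unbounded on }\operatorname{span}\{e_n\}.
\end{equation}
By Abel summation, $T_0(t):=\sum_n\ee^{-2^nt}P_n$ is a bounded $C_0$-semigroup on $H_0$. On $H_0\oplus H_0$ define
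\[
T(t):=\begin{pmatrix}T_0(t)&0\\0&T_0(t)\end{pmatrix},\qquad S(t):=\begin{pmatrix}T_0(t)&\Delta(t)\\0&T_0(t)\end{pmatrix},\qquad\Delta(t):=\sum_na_n2^nt\,\ee^{-2^nt}P_n.
\]
The sum $\sum_n2^nt\ee^{-2^nt}$ is bounded in $t$, so $\|\Delta(t)\|^2\lesssim\sum_na_n^22^nt\ee^{-2^nt}$ by the Cauchy--Schwarz inequality. Thus $(S(t))_{t\geq0}$ is a bounded $C_0$-semigroup and \eqref{eq:dini} holds. Let $A$ and $G$ be the two generators, and suppose $WGW^{-1}=A_{BC}$. By Lemma~\ref{lem:fact} there are $\nu>0$ and $M$ such that
\[
|\langle Wf(G)x,y\rangle-\langle Wx,f(A)^*y\rangle|\leq M\sup_{\re\lambda<\nu}|f(\lambda)|\,\|x\|\|y\|
\]
whenever $f$ is a scalar polynomial in $1-2/(\nu+1-\lambda)$. Let $x$ be a finite combination of basis vectors and $y$ a finite combination of the biorthogonal vectors. The vectors $y$ of this kind are dense, by reflexivity. The left-hand side then depends only on the values of $f$ and $f'$ at finitely many points $-2^n$. Using Fej\'er means on the disc, we see that the inequality holds for every bounded holomorphic $f$ on $\re\lambda<\nu$.

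Take $f(\lambda):=\sin(\pi\log_2(\nu+1-\lambda))$. Then
\[
f(-2^n)=O(2^{-n}),\qquad2^nf'(-2^n)=(-1)^{n+1}\pi/\log2+O(2^{-n}).
\]
So $f(A)$ is bounded, and by the inequality $f(G)$ is bounded on the span of the basis. Its upper right entry is $\sum_na_n2^nf'(-2^n)P_n$, which contradicts \eqref{eq:unb}.
\end{proof}

\section{Bi-continuous semigroups}\label{sec:bi}

The Main Theorem applies directly to the left implemented semigroups $\mathcal U(t)Y:=T(t)Y$ and $\mathcal V(t)Y:=S(t)Y$ on $\LLL(H)$, because $\|\mathcal V(t)-\mathcal U(t)\|=\|S(t)-T(t)\|$. If $(T(t))_{t\geq0}$ is quasi-contractive and \eqref{eq:dini} holds, then conjugation with $Y\mapsto WY$ turns $(\mathcal V(t))_{t\geq0}$ into the semigroup implemented by a Staffans--Weiss perturbation of $(T(t))_{t\geq0}$.

On other Banach spaces, such as spaces of bounded continuous functions, the dilation theory used above is not available. For analytic semigroups an explicit formula for $W$ replaces it, and Desch--Schappacher perturbations already suffice. We use the setting of Section~\ref{sub:bi}.

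\begin{theorem}\label{thm:DS}
Let $(A,D(A))$ and $(G,D(G))$ generate $\tau$-bi-continuous semigroups $(T(t))_{t\geq0}$ and $(S(t))_{t\geq0}$ on $X$. Assume that $T(t)X\subseteq D(A)$ for $t>0$, that $\sup_{0<t\leq1}t\|AT(t)\|<\infty$, and that
\[
\int_0^1\|S(t)-T(t)\|\,\frac{\dd t}t<\infty.
\]
Then for every $\varepsilon>0$ there are $B\in\LLL(X,X_{-1})$ and an invertible $W$ with $\|W-\Id\|<\varepsilon$ such that the following hold.
\begin{abc}
\item $WGW^{-1}=(A_{-1}+B)_{|X}$. The operators $W$, $W^{-1}$ and, for large $\lambda$, $R(\lambda,A_{-1})B$ are bi-continuous.
\item $\int_0^1\|T_{-1}(s)B\|_{\LLL(X)}\,\dd s<\infty$. For small $t_0$ the Volterra operator $V_B$ maps $\mathfrak X_{t_0}$ into itself and $\|V_B\|<1$.
\item If $\|S(t)-T(t)\|=O(t^\alpha)$ with $0<\alpha<1$, then $\|T_{-1}(s)B\|_{\LLL(X)}=O(s^{\alpha-1})$ as $s\to0$.
\end{abc}
\end{theorem}

\begin{proof}
Replace $A$ and $G$ by $A-\nu$ and $G-\nu$. For large $\nu$ both semigroups become exponentially stable, and
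\[
\|AT(t)\|\leq c/t,\qquad\|A^2T(t)\|\leq4c^2/t^2,\qquad t>0,
\]
with $c$ independent of $\nu$. With $E(t):=S(t)-T(t)$, the number $\eta:=\int_0^\infty\|E(t)\|\,\dd t/t$ tends to $0$ as $\nu\to\infty$. On $(0,\infty)$ the function $T$ is continuously differentiable in operator norm, so each $AT(t)$ is bi-continuous. Hence the strong $\tau$-integral
\[
P:=-2\int_0^\infty AT(t)E(t)\,\dd t
\]
exists, $\|P\|\leq2c\eta$, and $P$ is bi-continuous by dominated convergence. Fix $\nu$ so large that $\|P\|<\min\{\varepsilon,1/3\}$, and put
\[
W:=\Id+P,\qquad B:=-2A_{-1}PW^{-1}.
\]
The continuity assertions in (a) follow from the Neumann series and the resolvent identity.

Since $\int_0^\infty T(2t)\,\dd t=-\frac12A^{-1}$, we have $\int_0^\infty T(t)S(t)\,\dd t=-\frac12A^{-1}W$. Let $x\in D(G)$. By local bi-equicontinuity, the function $t\mapsto A^{-1}T(t)S(t)x$ has the $\tau$-derivative $T(t)S(t)x+A^{-1}T(t)S(t)Gx$. Integration over $(0,\infty)$ gives
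\[
-A^{-1}x=-\tfrac12A^{-1}Wx-\tfrac12A^{-2}WGx.
\]
Therefore $A^{-1}WGx=2x-Wx=Wx-2Px$, which means $WGx=(A_{-1}+B)Wx$. Thus $WGW^{-1}\subseteq(A_{-1}+B)_{|X}$. The first operator is surjective. The second is injective, because $A_{-1}+B=A_{-1}(\Id-2PW^{-1})$ and $\|2PW^{-1}\|<1$. So they are equal, and (a) is proved.

For $s>0$ the operator $k(s):=T_{-1}(s)B=-2AT(s)PW^{-1}$ is bi-continuous and depends norm continuously on $s$. Moreover,
\[
\|k(s)\|\leq16c^2\|W^{-1}\|\int_0^\infty\frac{\|E(t)\|}{(s+t)^2}\,\dd t.
\]
This gives (c), and also $\int_0^\infty\|k(s)\|\,\dd s\leq16c^2\|W^{-1}\|\eta$. Undoing the shift by $\nu$ multiplies $k(s)$ by $\ee^{\nu s}$, which does not affect these properties on $(0,1]$. For $\Phi\in\mathfrak X_{t_0}$ the convolution $V_B\Phi=k*\Phi$ is norm continuous, and its values are bi-continuous by dominated convergence. A norm compact set of bi-continuous operators is bi-equicontinuous, so $V_B\Phi\in\mathfrak X_{t_0}$. Finally, $\|V_B\|\leq\int_0^{t_0}\|k(s)\|\,\dd s<1$ for small $t_0$.
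\end{proof}

\begin{remark}
In \cite{BF} an admissible operator $B$ is also required to be continuous from $(X,\tau)$ to $(X_{-1},\tau_{-1})$. Theorem~\ref{thm:DS} gives this continuity only along norm bounded sequences. For $C_0$-semigroups the two notions agree.
\end{remark}

\end{document}
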